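\documentclass{article}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\sg}{\hat{\vec\sigma}}

\begin{document}
\title{Breakdown time and large-order dynamics of the Sonine expansion
in a freely cooling gas of smooth inelastic particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Sonine expansion of a homogeneous gas of inelastic hard spheres that
cools from a Maxwellian is studied without truncation, in every dimension
$d\ge2$ and for every coefficient of restitution $e_n<1$. We prove from the
Boltzmann equation that the expansion converges in mean square exactly until
the temperature has halved, and that it diverges at every velocity
afterwards. One asymptotic formula, uniform in time, then gives the
coefficients $a_l(t)$ of high order. They grow geometrically with $l$ at
fixed time and factorially at late times, and they are still changing after a
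number of collisions per particle of order $\ln l$. The proof rests on an
asymptotic formula for the high-energy tail, also uniform in time, in which
the initial state survives forever.
\end{abstract}

\noindent{\bf Keywords:} Granular gas, Sonine polynomials, divergent series,
time-dependent high-energy tails.

\section{Introduction}

A gas of smooth inelastic hard spheres loses energy in every collision. While
it stays homogeneous its temperature $T$ follows Haff's law \cite{haff}, and
its velocity distribution is expected to approach a scaling form, the
Homogeneous Cooling State (HCS). Deviations from the Gaussian are usually
described by the coefficients $a_l$ of an expansion in Sonine polynomials
\cite{gs,vne}. Huthmann, Orza and Brito \cite{hob} derived the evolution
equations of all $a_l(t)$ and integrated them to sixth order, starting from a
Maxwellian. To this order the coefficients settle within a few collisions per
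particle, and the series appears to converge for $e_n>0.6$. They left open
whether the distribution changes its character near $e_n=0.6$, or whether the
expansion fails at higher orders for every $e_n<1$.

Later work on this question concerns the stationary coefficients. Brilliantov
and P\"oschel \cite{bp} attributed their growth to the exponential tail of
the HCS \cite{ep}. Noskowicz {\em et al.} \cite{nbsg} replaced the HCS by a
pure exponential, found factorial divergence, and supported this numerically.
The algebraic prefactor of the stationary tail was obtained by formal
asymptotics \cite{gnb,tbe}. P\"oschel, Brilliantov and Formella \cite{pbf}
saw in simulations that the tail forms slowly, and explained this by
neglecting the gain term.

On the rigorous side, Bobylev, Gamba and Panferov \cite{bgp} determined the
order of the stationary tail. Mischler and Mouhot proved Haff's law and
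exponential bounds for the HCS \cite{mm1}, and convergence to the HCS for
$e_n$ close to one \cite{mm2}. For time-dependent solutions, Alonso and Lods
\cite{al} bounded exponential moments. An, Jang and Lee \cite{ajl} showed in
three dimensions that the distribution is $O(t^3)$, that it is $O(t)$ at fixed
nonzero velocity, and that it has a Maxwellian upper bound at each time. These
time-dependent estimates cover more general initial data than ours, but they
do not give the exact decay in the velocity, on which the $a_l(t)$ depend.

We return to the initial value problem of \cite{hob} and solve it at large
order. With $\xi=T(t)/T(0)$, and $t$ in units of the initial thermal transit
time over a mean free path, we prove the following.
(1) The Sonine series converges if and only if $\xi\ge1/2$, whatever the
values of $e_n<1$ and $d\ge2$.
(2) At any fixed later time
\begin{equation}\label{fixed}
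a_l(t)\sim\Big(1-\frac1\xi\Big)^{l}
\exp\Big[-t\sqrt{\frac{l}{1-\xi}}+\frac{(1-2\xi)\,t^2}{8(1-\xi)}\Big]~,
\qquad l\to\infty~.
\end{equation}
This is a special case of Eq.~(\ref{main}), which holds uniformly up to
$t=\infty$ and describes the crossover to factorial growth.
(3) Coefficients of order $l$ do not settle before a time of order $l$.
The main tool is Eq.~(\ref{tail}), which gives the tail with relative error
tending to zero, uniformly in time. To our knowledge these time-dependent
results are new, even at a formal level. We neither assume nor prove that the
gas converges to the HCS.

Section~2 fixes the notation. In Sec.~3 we control the thermal velocities and
the exponential moments, and in Sec.~4 we determine the tail. The coefficients
are computed in Sec.~5, where we also compare with low-order calculations.
Section~6 collects the conclusions.

\section{The system and its expansion}

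We take spheres of diameter $\sigma$ and number density $n$ in $d\ge2$
dimensions, with $0\le e_n<1$, and write
\[
p=\frac{1+e_n}2~,\quad q=\frac{1-e_n}2~,\quad k=\frac pq\ge1~,\quad
b=\sqrt p<1~,\quad \theta=\frac{d-1}{1-q^2}>1~.
\]
A collision along the unit vector $\sg$ changes $\vec v_1$ into
$\vec v_1'=\vec v_1-p(\vec v_{12}\cdot\sg)\sg$, where
$\vec v_{12}=\vec v_1-\vec v_2$. Velocities are measured in units of the
initial thermal velocity $v_0(0)$, and time in units of
$[\beta n\chi\sigma^{d-1}v_0(0)]^{-1}$. Here $\chi$ is the pair correlation at
contact and $\beta=\int d\sg\,(\hat{\vec v}\cdot\sg)_+$. The velocity
distribution $f$, normalized to one, depends on $r=|\vec v|$ and $t$ and obeys
\begin{equation}\label{boltz}
\partial_tf+\nu f=Kf~,\qquad f(r,0)=f_0(r)=\pi^{-d/2}e^{-r^2}~.
\end{equation}
The loss rate is $\nu=\int d\vec v_2\,|\vec v-\vec v_2|f(\vec v_2)$. We regard
the gain term as a positive linear operator that depends on $f$:
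\begin{equation}\label{weak}
\int d\vec v\,\psi\,Kg=\frac1\beta\int d\vec v_1d\vec v_2d\sg\,
(\vec v_{12}\cdot\sg)_+\,g(\vec v_1)f(\vec v_2)\,\psi(\vec v_1')~.
\end{equation}

The temperature ratio is $\xi=\frac2d\int d\vec v\,r^2f$. With
$\alpha=d/2-1$ and $c^2=r^2/\xi$, the Sonine expansion reads
\begin{equation}\label{sonine}
f=\frac{e^{-c^2}}{(\pi\xi)^{d/2}}\sum_{l=0}^\infty a_l(t)L_l^\alpha(c^2)~,
\qquad
a_l=\binom{l+\alpha}{l}^{-1}\int d\vec v\,f\,L_l^\alpha(c^2)~.
\end{equation}
We use four classical facts \cite{szego,dlmf}. The $L_l^\alpha$ are complete
in $L^2(x^\alpha e^{-x}dx)$. The zeros of $L_l^\alpha$ lie in $(0,4l+d)$.
Finally, for $x\ge0$ and $|z|<1$,
\begin{equation}\label{lag}
|L_l^\alpha(x)|\le\binom{l+\alpha}{l}e^{x/2}~,\qquad
\sum_lz^lL_l^\alpha(x)=(1-z)^{-d/2}e^{-xz/(1-z)}~.
\end{equation}
Integrating the generating function gives, for $\kappa>0$,
\begin{equation}\label{gauss}
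\binom{l+\alpha}{l}^{-1}\int d\vec v\,\Big(\frac\kappa\pi\Big)^{d/2}
e^{-\kappa r^2}L_l^\alpha(r^2/\xi)=\Big(1-\frac1{\kappa\xi}\Big)^l~.
\end{equation}

Positive constants $C$, and those implied by $O$, $\lesssim$ and $\gtrsim$,
depend on $d$, $e_n$ and fixed auxiliary parameters. They do not depend on
$r$, $t$ or $l$ unless we say so. The sign $\asymp$ means both $\lesssim$ and
$\gtrsim$, and $\sim$ means that the ratio tends to one.

\section{The cooling process}

\subsection*{The gain term}

Let $\vec v=\vec v_1'$, $y=\vec v_2\cdot\sg$, $z=\vec v_1\cdot\sg$ and
$s=\vec v\cdot\sg-y=q(z-y)$. The collision partner enters only through $y$.
By isotropy the density of $y$ does not depend on $\sg$:
\begin{equation}\label{marg}
m(y)=\int_{\mathbb R^{d-1}}d\vec w\,f\big(\sqrt{y^2+\vec w^2}\big)
=C\int d\vec v_2\,\frac{f(\vec v_2)}{|\vec v_2|}\,
J\Big(\frac y{|\vec v_2|}\Big)~.
\end{equation}
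Here $J(x)=(1-x^2)^{(d-3)/2}$ for $|x|<1$ and $J=0$ otherwise. The cosine
$x=\hat{\vec v}\cdot\sg$ has density $(d-1)J(x)$ under $d\sg/\beta$. The map
$\vec v_1\mapsto\vec v$ has Jacobian $q$, so Eq.~(\ref{weak}) gives
\begin{equation}\label{K0}
Kg=\frac1{\beta q^2}\int d\sg\int dy\,m(y)\,s_+\,g(\vec v+ks\sg)~.
\end{equation}
Taking either $\vec v_1=\vec v+ks\sg$ or $(y,s)$ as integration variables, we
get for isotropic $g$
\begin{align}
Kg&=\frac1{\beta p^2}\int d\vec v_1\,
\frac{g(\vec v_1)}{|\vec v_1-\vec v|^{d-2}}\,
m\Big(\vec v\cdot\sg-\frac{|\vec v_1-\vec v|}k\Big)\label{K1}\\
&=\frac\theta r\int dy\,m(y)\int_0^\infty ds\,k(k+2)\,s\,
J\Big(\frac{s+y}r\Big)\,g(r_1)~.\label{K2}
\end{align}
The first line is the Carleman form, with $\sg$ the direction of
$\vec v_1-\vec v$. In the second line
\begin{equation}\label{r1}
r_1^2=r^2+k(k+2)s^2+2kys~,\quad\text{that is,}\quad
r^2+ks^2+pz^2=r_1^2+py^2~.
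\end{equation}

The tail will be governed by
\[
\Phi(r)=r^2+tr~.
\]
As a function of $r^2$ it is increasing and subadditive, and
$\Phi(\epsilon r)\le\epsilon\Phi(r)$ for $\epsilon\le1$. Eq.~(\ref{r1})
therefore implies
\begin{align}
\Phi\big(\sqrt{r^2+s^2}\big)&\le\Phi(r_1)+b\,\Phi(|y|)~,\label{in1}\\
\Phi(r)&\le\big(1-\tfrac12px^2\big)\Phi(r_1)+b\,\Phi(|y|)~,
\qquad x=z/r_1~.\label{in2}
\end{align}
Inelasticity enters here through $b<1$.

\subsection*{Existence and exponential moments}

Define $\|g\|_t=\sup_r|g|e^{\Phi}$ and
\[
Z_\mu=\int d\vec v\,fe^{\mu\Phi}~,\qquad
Y_\mu=\int d\vec v\,rfe^{\mu\Phi}~.
\]
The left side of (\ref{in1}) is at least $\Phi(r)+s^2$, so (\ref{K0}) yields
\begin{equation}\label{Kbound}
\|Kg\|_t\le CZ_b\,\|g\|_t~.
\end{equation}
Write $\nu=r+\int d\vec v_2(|\vec v-\vec v_2|-r)f$, and replace $f$ by $|f|$
in the gain term. The equation for $e^{tr}f$ is then locally Lipschitz in the
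norm $\sup_r e^{r^2}|\cdot|$, and Picard iteration gives a unique local
solution. It is nonnegative by Duhamel's formula. Its mass $M_0$ obeys
$\dot M_0=(M_0-1)\int d\vec v\,rf$ and hence equals one, so it solves
(\ref{boltz}). It is the usual solution of the Cauchy problem \cite{mmr}.

The energy balance
$\dot\xi=-C\int d\vec v_1d\vec v_2|\vec v_{12}|^3ff\lesssim-\xi^{3/2}$
shows that $\xi$ decreases strictly and that $\xi\lesssim(1+t)^{-2}$. Jensen's
inequality gives $r\le\nu\le(r^2+d\xi/2)^{1/2}$, so
\begin{equation}\label{nu}
0\le\nu-r\lesssim\min\Big\{\frac1{1+t},\frac1{r(1+t)^2}\Big\}~.
\end{equation}

We now show that, for every $\mu\in(0,1)$,
\begin{equation}\label{mom}
Z_\mu\lesssim1~,\qquad Y_\mu\lesssim\frac1{1+t}~.
\end{equation}
By (\ref{Kbound}) and Gronwall's inequality, the solution is then global and
$\|f\|_t$ is bounded on bounded time intervals.

Put $X=\mu\Phi$, and let $\ell$ be the speed at which $X=1$. For fixed $\mu$
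we have $\ell\asymp1/(1+t)$. Moreover $r\le\ell(X+\sqrt X)$ always, and
$r\ge\ell\sqrt X$ when $X\ge1$. The bound on $Y_\mu$ thus follows from the
bound on $Z_{\mu'}$ with $\mu'>\mu$. Take $\psi=e^X$ in (\ref{weak}), and use
(\ref{in2}) together with $(z-y)_+\le r_1|x|+|y|$ and
$\int dx\,J|x|e^{-px^2X/2}\lesssim1/(1+X)$. This gives
\begin{equation}\label{Zdot}
\dot Z_\mu\le\int d\vec v\,fe^X\Big[-(1-\mu)r
+\frac{C_0\,rZ_{b\mu}}{1+X}+C_0Y_{b\mu}\Big]~,
\end{equation}
with $C_0\ge1$ independent of $\mu$.

{\it(i) Small $\mu$--} Let $\mu\le1/2$, and consider a time at which
$Z_\mu\le2$. On $X\ge L=8C_0$ the first two terms in the bracket add up to at
most $-\ell/4$. The bound on $\xi$ gives $\int fX\le C\mu$, with $C$
independent of $\mu$. Hence, as $\mu\to0$ and uniformly in $t$,
\[
\int_{X<L}fe^X\le1+o(1)~,\qquad\int_{X<L}rfe^X=o(1)\,\ell~.
\]
For any $L'$ we also have
\[
\frac{Y_{b\mu}}\ell\le e^{L'}\big(C\mu+\sqrt{C\mu}\big)
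+2\sup_{X>L'}(X+\sqrt X)e^{-(1-b)X}~.
\]
This is as small as we wish if $L'$ is large and then $\mu$ is small.
Altogether $\dot Z_\mu\le\ell[-(Z_\mu-1)/4+o(1)]$. Since
$Z_\mu(0)=(1-\mu)^{-d/2}$, for small $\mu$ the value $2$ is never reached.

{\it(ii) All $\mu<1$--} Suppose that $Z_{\mu'}$ is bounded and that
$b\mu<\mu'$. Then $Z_{b\mu}\lesssim1$ and $Y_{b\mu}\lesssim\ell$. The bracket
in (\ref{Zdot}) is below $-\ell$ when $X$ exceeds a suitable constant, and
below $C\ell$ otherwise. So $\dot Z_\mu\le\ell(C-Z_\mu)$, and $Z_\mu$ is
bounded. As $b<1$, finitely many such steps reach any $\mu<1$. This proves
(\ref{mom}).

\subsection*{Thermal velocities}

Let $u=r(1+t)$. We claim that, for every fixed $R$,
\begin{equation}\label{bulk}
\xi\asymp(1+t)^{-2}~,\qquad f\asymp(1+t)^d\quad\text{for }u\le R~.
\end{equation}
Haff's law and the upper bound on $f$ are known in other settings
\cite{mm1,ajl}. The isotropic case has a short proof.

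Put $M=\sup_rf$ and split the first integral in (\ref{marg}) at
$|\vec w|=\epsilon$. The inner part is $O(M\epsilon^{d-1})$. The outer part
is $O(1/\epsilon)$, as one sees by taking $(y^2+\vec w^2)^{1/2}$ as the
variable and using the normalization of $f$. Thus $m\lesssim M^{1/d}$. The
same kind of splitting gives
$\int d\vec v_1f|\vec v_1-\vec v|^{2-d}\lesssim M^{1-2/d}$. By (\ref{K1}),
$\partial_tf\lesssim M^{1-1/d}$, and so $M\lesssim(1+t)^d$. A probability
density bounded by $M$ has second moment $\gtrsim M^{-2/d}$, which gives the
lower bound on $\xi$.

For the lower bound on $f$, let $R_j$ be the radius of the centered ball of
mass $j/4$. Chebyshev's inequality gives $R_3\lesssim1/(1+t)$, and then the
bound on $M$ gives $R_2-R_1\gtrsim1/(1+t)$. If $r\le(R_2-R_1)/4$ and
$|\vec v_1|\le R_1$, the argument of $m$ in (\ref{K1}) is at most
$(R_1+R_2)/2$ in modulus. For such arguments the shell
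$R_2<|\vec v_2|<R_3$ in (\ref{marg}) yields $m\gtrsim1+t$. Hence there is
$u_0>0$ such that $Kf\gtrsim(1+t)^{d-1}$ whenever $u\le u_0$.

Now let $u\le R$ with $R\ge u_0$, and define $t'$ by $1+t'=(1+t)u_0/R$. If
$t'\ge1$, the gain at speed $r$ during $[t'/2,t']$ is $\gtrsim(1+t)^d$. By
(\ref{nu}), $\int_{t'/2}^t\nu$ is bounded, so a fixed fraction of this gain
survives until time $t$. If $t'<1$, then $r$ and $t$ are bounded, and
$f\ge f_0\exp(-\int_0^t\nu)$ suffices. This proves (\ref{bulk}).

\section{The time-dependent tail}

\subsection*{A comparison function}

We write
\[
\lambda=\partial_r\Phi=2r+t~,\qquad\Lambda=r\lambda\asymp\Phi~,\qquad
E=\frac1{(1+t)\sqrt\Lambda}~,\qquad Ig(r)=\int_r^\infty g(r')\,dr'~.
\]
For $u\ge1$ one checks that $\lambda\ge(1+t)/2$ and $u/2\le\Lambda\le3u^2$.
Define
\begin{equation}\label{W}
W=r^{\theta-d}(1+r)^{d-2\theta}\lambda^\theta e^{-\Phi}\quad(u\ge1)~,\qquad
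W=(1+t)^d\quad(u<1)~.
\end{equation}
Then $W\asymp(1+t)^d$ for bounded $u$, and on any bounded time interval
$W\asymp e^{-\Phi}$. For $u\ge1$ we have $\partial_tW=(\theta/\lambda-r)W$.

The prefactor $P=We^\Phi$ satisfies
$|\partial_r\ln P|\lesssim1/r\lesssim\partial_r\ln(1+\Phi)$ for $u>1$, and
$P\asymp(1+t)^d$ for $u\le1$. Therefore, for any two speeds,
\begin{equation}\label{ratio}
\frac{P(r_1)}{P(r)}\lesssim
\max\Big\{\frac{1+\Phi(r_1)}{1+\Phi(r)},
\frac{1+\Phi(r)}{1+\Phi(r_1)}\Big\}^C
\le\big(1+|\Phi(r)-\Phi(r_1)|\big)^C~.
\end{equation}
If $u$ exceeds a large constant $R_0$, the same derivative bound gives
\begin{equation}\label{IW}
W(r')\le W(r)e^{-\lambda(r'-r)/2}\quad(r'\ge r)~,\qquad
IW=\frac W\lambda\big[1+O(\Lambda^{-1})\big]~.
\end{equation}

\subsection*{Reduction of the gain term}

We next prove that, for $u\ge R_0$ and any isotropic $g$ with $|g|\le W$,
\begin{equation}\label{red}
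\big|Kg-\theta Ig\big|+(\nu-r)|g|\lesssim EW~.
\end{equation}
No smoothness of $g$ is required. For stretched exponentials $g$, the leading
term $\theta Ig$ agrees with the formal expansion in \cite{tbe}.

The bound on $\nu-r$ follows from (\ref{nu}) and $\Lambda\le3u^2$. For the
gain term put $s_*=r/\sqrt\Lambda$. By convexity of $\Phi$, and because
$\Lambda\ge1$,
\[
\Phi\big(\sqrt{r^2+s^2}\big)-\Phi(r)\ge
\Lambda\Big[\Big(1+\frac{s^2}{s_*^2\Lambda}\Big)^{1/2}-1\Big]
\ge\frac s{s_*}-1~.
\]
With $\Delta=\Phi(r)-\Phi(r_1)$, inequality (\ref{in1}) gives
$\Delta\le b\Phi(|y|)-s/s_*+1$. By (\ref{ratio}),
$W(r_1)/W(r)\lesssim e^{\Delta+\epsilon|\Delta|}$ for every $\epsilon>0$.
Choosing $\epsilon\le1/2$ with $\mu=(1+\epsilon)b<1$, we obtain
\begin{equation}\label{gr1}
|g(r_1)|\lesssim W(r)\,e^{\mu\Phi(|y|)}\,e^{-s/2s_*}~.
\end{equation}
Let $K^y$ denote the expression (\ref{K2}) at fixed $y$, so that
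$Kg=\int dy\,m(y)K^y$.

{\it(i) Slow partners--} For $|y|\le r/4$, Eq.~(\ref{r1}) defines $r_1>0$ for
all $s\ge0$, and (\ref{gr1}) holds for all these $s$. We have
$r_1dr_1=[k(k+2)s+ky]\,ds$, and $r_1$ runs from $r$ to infinity. If it first
dips below $r$, the two passages cancel. Using (\ref{IW}),
\[
\frac\theta r\int_0^\infty ds\,[k(k+2)s+ky]\,g(r_1)
=\theta\int_r^\infty dr'\,\frac{r'}r\,g(r')
=\theta Ig+O\Big(\frac W{\lambda\Lambda}\Big)~.
\]
The left side differs from $K^y$ by at most
\[
\frac{CWe^{\mu\Phi(|y|)}}r\int_0^\infty ds\,
\big(s|J-1|+|y|\big)e^{-s/2s_*}
\lesssim\frac{We^{\mu\Phi(|y|)}}{\sqrt\Lambda}\Big(|y|+\frac1\lambda\Big)~.
\]
Here we used $|J-1|\lesssim(s+|y|)/r$ for $s\le r/4$. Since $J$ is
integrable, the range $s>r/4$ adds only $O(re^{-\sqrt\Lambda/8})$ to
$r^{-1}\int ds\,s|J-1|e^{-s/2s_*}$, and $r=\Lambda/\lambda$. Integration
against $m(y)$ gives $O(EW)$, by (\ref{mom}).

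{\it(ii) Fast partners--} For $|y|>r/4$ we have $s\le5|y|$ on the support of
$J$. Hence both $K^y$ and $Ig$ are $O(|y|We^{\mu\Phi(|y|)})$. Since
$\Phi(|y|)\ge\Lambda/32$, the bound (\ref{mom}) with an exponent in $(\mu,1)$
shows that these $y$ contribute $O(We^{-\Lambda/C}/(1+t))$. This completes the
proof of (\ref{red}).

\subsection*{Upper and lower bounds}

We use a comparison argument of the type developed in \cite{gpv}. Let
$\Omega=\{(r,t):u\ge R,\ t\ge0\}$. Its boundary consists of the points with
$u=R$ or $t=0$. Suppose that $\|g\|_t$ is locally bounded, that $g\le0$
outside $\Omega$ and on its boundary, and that $(\partial_t+\nu-K)g\le0$ in
$\Omega$. Integrating at fixed $r$ from the boundary, and using $\nu\ge r$ and
(\ref{Kbound}), we find $\|g_+\|_t\le C\int_0^t\|g_+\|_{t'}dt'$. Hence
$g\le0$. The same holds with $\nu$ replaced by $r$ and $K$ by $(\theta-1)I$.

Put ${\cal L}=\partial_t+r-\theta I$, and define in $\Omega$
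\[
g^\pm=W\Big[1\pm\tfrac12\big(1-\sqrt{R/u}\,\big)\Big]~.
\]
Outside $\Omega$ let $g^+=W$ and $g^-=0$. The bracket has $r$-derivative
$O(1/r)$, so (\ref{IW}) gives
\[
{\cal L}g^\pm=\pm\frac{\sqrt R\,W}{4(1+t)\sqrt u}
+O\Big(\frac W{\lambda\Lambda}\Big)~.
\]
By (\ref{red}) we may replace ${\cal L}$ by $\partial_t+\nu-K$ at the cost of
$O(EW)$. Both errors are $O(W/[(1+t)\sqrt u])$, with constants independent of
$R\ge R_0$. For a large fixed $R$ we thus have
$\pm(\partial_t+\nu-K)g^\pm\ge0$ in $\Omega$.

By (\ref{bulk}) and the initial condition, $C^{-1}g^-\le f\le Cg^+$ outside
$\Omega$ and on its boundary. The comparison argument extends this to
$\Omega$. Together with (\ref{bulk}) this gives
\begin{equation}\label{two}
f\asymp W\qquad\text{for all }r\ge0,\ t\ge0~.
\end{equation}

\subsection*{The frozen amplitude}

It remains to show that $h=f/W$ stops changing in the tail. By (\ref{red}) and
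(\ref{two}), $S={\cal L}f$ is $O(EW)$ in $\Omega$, and
\begin{equation}\label{hdot}
\partial_th=\frac{\theta D}{\lambda W}+\frac SW~,\qquad D=\lambda If-f~.
\end{equation}
The quantity $D$ obeys an equation of the same form as $f$, with $\theta$
lowered by one. To see this, let ${\cal L}'=\partial_t+r-(\theta-1)I$. The
identity $I(rg)=rIg+I^2g$ gives ${\cal L}'If=IS$. We also have
${\cal L}'f=S+If$ and $I(\lambda g)=\lambda Ig+2I^2g$. Therefore
\[
{\cal L}'D=\lambda IS-S-2(\theta-1)I^3f=O(EW)~,
\]
where we used (\ref{IW}) and the fact that $E$ decreases with $r$.

Take $B=\Lambda^{-1/3}[2-(1+t)^{-1/3}]$, which also decreases with $r$. After
enlarging $R$ if necessary, (\ref{IW}) gives
\[
\frac{{\cal L}'(WB)}W\ge\partial_tB+\frac B\lambda\Big(1-\frac C\Lambda\Big)
\ge\frac B{2\lambda}+\frac{\Lambda^{-1/3}}{3(1+t)^{4/3}}\gtrsim E~.
\]
In the last step the first term suffices if $r\le1+t$, and the second if
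$r\ge1+t$. On the boundary of $\Omega$ we have $|D|\lesssim WB$, because
$\Lambda$ is bounded at $u=R$ and $D=O(f_0/r^2)$ at $t=0$. Applying the
comparison argument to $\pm D-CWB$, extended by zero outside $\Omega$, we get
\begin{equation}\label{D}
|D|\lesssim W\Lambda^{-1/3}\quad\text{in }\Omega~.
\end{equation}

We can now integrate (\ref{hdot}) at fixed $r$. We have
$\int_t^\infty dt'\Lambda^{-1/3}/\lambda=3\Lambda^{-1/3}$ and
\[
\int_t^\infty E\,dt'\lesssim\Lambda^{-1/3}
\int_t^\infty\frac{dt'}{(1+t')\,[r(1+t')]^{1/6}}\lesssim\Lambda^{-1/3}~.
\]
So $h$ has a limit $h_\infty(r)\asymp1$ as $t\to\infty$, and
$h=h_\infty+O(\Lambda^{-1/3})$ in $\Omega$. Setting $t=0$ gives
$\pi^{d/2}2^\theta h_\infty=1+O(r^{-2/3})$ for large $r$.

We also need some continuity of $h_\infty$. By (\ref{D}),
\[
f=\lambda If\,\big[1+O(\Lambda^{-1/3})\big]~,\qquad
\partial_r\ln(e^\Phi If)=D/If=O(\Lambda^{2/3}/r)~.
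\]
For small $\delta$ and $r\le r'\le(1+\delta)r$ it follows that
\[
\big|\ln[h_\infty(r')/h_\infty(r)]\big|\lesssim
\delta\Lambda^{2/3}+\Lambda^{-1/3}~,
\]
where $\Lambda$ is evaluated at any time at which it is large. If
$2r^2\le1/\delta$ we choose the time so that $\Lambda=1/\delta$. Otherwise we
use the behavior at large $r$ just found. In both cases the logarithm is
$O(\delta^{1/3})$.

Put $H=\pi^{d/2}2^\theta h_\infty\,[r/(1+r)]^{2\theta-d}$. Since $\Phi\ge1$
implies $u\ge1$, and (\ref{two}) covers the range $1\le u\le R$, we have
proved our first main result.

\medskip\noindent{\bf Theorem 1.} {\em There is a positive, time independent
function $H$ such that, for all $t\ge0$ and $r^2+tr\ge1$,
\begin{equation}\label{tail}
f(r,t)=f_0(r)\,H(r)\Big(1+\frac t{2r}\Big)^{\theta}e^{-tr}\,
\Big[1+O\big((r^2+tr)^{-1/3}\big)\Big]~.
\end{equation}
The last bracket is also bounded away from zero. The function $\ln H$ is
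uniformly continuous in $\ln r$, and
\[
H\asymp\Big(\frac r{1+r}\Big)^{2\theta-d}~,\qquad
H=1+O(r^{-2/3})\quad(r\to\infty)~.
\]}

For $1/t\ll r\ll1$ this gives $f\asymp t^d(tr)^{\theta-d}e^{-tr}$. The
exponent $\theta-d=(dq^2-1)/(1-q^2)$ is the one predicted for the stationary
tail in \cite{tbe}. For $r\gtrsim1$ the initial Gaussian is present at all
times. If $r\gg1+t$, then $f\sim f_0\exp(-\int_0^t\nu)$, so almost all
particles of that speed have never collided. This confirms the mechanism
proposed in \cite{pbf}, and Eq.~(\ref{tail}) adds the effect of the gain term
that was neglected there.

\section{Dynamics of the coefficients}

\subsection*{Early times}

Let $t_{1/2}$ be the unique time at which $\xi=1/2$. By completeness, the
series (\ref{sonine}) converges in $L^2(e^{c^2}d\vec v)$ exactly when
$\int d\vec v\,f^2e^{r^2/\xi}<\infty$. At fixed time (\ref{two}) gives
$f\asymp e^{-r^2-tr}$. The integral is therefore finite for $t\le t_{1/2}$,
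the endpoint included, and infinite for $t>t_{1/2}$.

That a Gaussian expansion tolerates at most a factor of two in temperature is
a classical observation \cite{holway}, also used in \cite{nbsg}. The new input
is that the temperature of the far tail stays exactly at $T(0)$.

\subsection*{Large orders}

For $t>t_{1/2}$ let $r_*$ be the positive root of
\begin{equation}\label{saddle}
\Big(r_*+\frac t2\Big)\Big((1-\xi)r_*-\frac{\xi t}2\Big)=l~,
\qquad\text{and put}\qquad
\kappa=1+\frac t{2r_*}~,\quad\zeta=\kappa\xi~.
\end{equation}
Equivalently, $\kappa r_*^2=l/(1-\zeta)$. We fix $t_1>t_{1/2}$ and evaluate
$a_l$ uniformly in $t\ge t_1$. It is enough to consider sequences with
$l\to\infty$ along which $t$ converges in $[t_1,\infty]$ and $1/\kappa$
converges in $[0,1]$.

From (\ref{saddle}), $r_*\gtrsim\min\{\sqrt l,l/t\}$. By (\ref{bulk}) this
gives $\zeta-\xi=t\xi/2r_*\to0$. Hence $\zeta$ has a limit in $[0,1/2)$, and
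$\kappa r_*^2\asymp\Phi(r_*)\asymp l$.

Let $\eta=\sqrt\kappa\,(r-r_*)$. Then
\[
e^{-\Phi}=e^{-tr_*/2}\,e^{-\kappa r^2}\,e^{(1-1/\kappa)\eta^2}~.
\]
Let $\varpi$ be the signed measure obtained by dividing the integrand on the
left of (\ref{gauss}), with its binomial factor, by $(1-1/\zeta)^l$. It has
total mass one, and (\ref{sonine}) becomes
\begin{equation}\label{rep}
a_l=\Big(1-\frac1\zeta\Big)^lH(r_*)\,\kappa^{\theta-d/2}e^{-tr_*/2}
\int Q\,e^{(1-1/\kappa)\eta^2}d\varpi~,
\quad Q=\frac{\pi^{d/2}fe^{\Phi}}{H(r_*)\kappa^\theta}~.
\end{equation}
The measure $\varpi$ is positive outside the ball
${\cal O}=\{c^2\le4l+d\}$, in which the polynomial oscillates. Denote its
restriction to the exterior by $\varpi_+$.

{\it(i) The oscillating region--} By (\ref{lag}),
\[
|\varpi|({\cal O})\lesssim l^{d/2}e^{(2-4\zeta)l}(1/\zeta-1)^{-l}~.
\]
This is exponentially small in $l$, because
\begin{equation}\label{elem}
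\ln(1/\zeta-1)=2\,{\rm artanh}(1-2\zeta)>2-4\zeta
\qquad(0<\zeta<1/2)~.
\end{equation}
The contribution of ${\cal O}$ to $a_l$ itself is at most
$\int_{\cal O}fe^{c^2/2}$ in modulus. We compare it with the factor in front
of the integral in (\ref{rep}). By Theorem~1,
\begin{equation}\label{poly}
H(r_*)\kappa^{\theta-d/2}\asymp
\big[\kappa r_*^2/(1+r_*)^2\big]^{\theta-d/2}~,
\end{equation}
which lies between two powers of $l$. If $t$ stays bounded, the contribution
is $O(l^{d/2}e^{(2-4\xi)l})$ and $tr_*=O(\sqrt l)$, so it is negligible by
(\ref{elem}). If $t\to\infty$, it is at most $e^{2l+d/2}$, while
$tr_*/2\le\kappa r_*^2\le2l$ and $\zeta\to0$. It is negligible in this case
too.

{\it(ii) The Gaussian limit--} For $\omega<1$, Eq.~(\ref{gauss}) gives
\[
\int e^{\omega\kappa r^2}d\varpi
=(1-\omega)^{-l-d/2}\Big(1+\frac{\zeta\omega}{1-\zeta}\Big)^l~,
\]
and therefore, for small $\omega$,
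\[
\ln\int e^{\omega\kappa(r^2-r_*^2)}d\varpi
=\frac{l\omega^2(1-2\zeta)}{2(1-\zeta)^2}+O(|\omega|+l|\omega|^3)~.
\]
For $\omega=O(l^{-1/2})$ the exponential is $e^{O(\sqrt l)}$ on ${\cal O}$,
so we may replace $\varpi$ by $\varpi_+$. Under $\varpi_+$ the variable
$\kappa(r^2-r_*^2)/\sqrt l$ is thus asymptotically Gaussian. It follows that
$\eta$ converges in law to a centered Gaussian, whose variance is the limit of
\[
V=\frac{1-2\zeta}{4(1-\zeta)}\le\frac14~.
\]

{\it(iii) Uniform integrability--} The measure
$e^{(1-1/\kappa)\eta^2}\varpi_+$ has a density in $r$ proportional to
$r^{d-1}e^{-\Phi}\prod_j(r^2-\xi x_j)$, where the $x_j$ are the zeros of
$L_l^\alpha$. This density is log-concave on the half-line that carries it. By
Pr\'ekopa's theorem \cite{prekopa}, the masses $M_j$ of the intervals
$j\le\eta<j+1$ form a log-concave sequence. By (ii), each $M_j$ converges to
the corresponding mass of a centered Gaussian-shaped measure, which is finite
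since $2V\le1/2$. In particular $M_1/M_0$ and $M_{-2}/M_{-1}$ have limits less
than one. Hence $M_j\lesssim e^{-|j|/C}$, uniformly for large $l$.

Since $r/r_*=1+\eta/\sqrt{\kappa r_*^2}$, Theorem~1 shows that $Q\to1$
uniformly for bounded $\eta$. Moreover $Q\lesssim P(r)/P(r_*)$ by (\ref{two}).
The first bound in (\ref{ratio}) then gives $Q\lesssim(1+|\eta|)^C$. This is
immediate for $r\ge r_*/2$, and for $r<r_*/2$ we have
$1+\Phi(r_*)\lesssim l\lesssim\eta^2$. The integral in (\ref{rep}) is therefore
asymptotic to the Gaussian integral $[1-2(1-1/\kappa)V]^{-1/2}$. Together with
the discussion of early times, this proves our second main result.

\medskip\noindent{\bf Theorem 2.} {\em Let $d\ge2$ and $0\le e_n<1$. The
Sonine series (\ref{sonine}) converges in $L^2(e^{c^2}d\vec v)$ if and only if
$T(t)\ge T(0)/2$. For every $t_1>t_{1/2}$, as $l\to\infty$ and uniformly in
$t\ge t_1$,
\begin{equation}\label{main}
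a_l(t)\sim\Big(1-\frac1\zeta\Big)^l\,H(r_*)\,\kappa^{\theta-d/2}\,
e^{-tr_*/2}\,
\Big[1-\frac{(\kappa-1)(1-2\zeta)}{2\kappa(1-\zeta)}\Big]^{-1/2}~,
\end{equation}
where $r_*$, $\kappa$ and $\zeta$ are defined in (\ref{saddle}).}
\medskip

Eq.~(\ref{saddle}) is solved by putting
$\sinh\varphi=t/(4\sqrt{(1-\xi)l}\,)$:
\begin{equation}\label{expl}
r_*+\frac t2=\sqrt{\frac l{1-\xi}}\;e^{\varphi}~,\qquad
\frac1\zeta-1=\frac l{\xi(r_*+t/2)^2}=\Big(\frac1\xi-1\Big)e^{-2\varphi}~.
\end{equation}
With (\ref{bulk}) and (\ref{poly}) we conclude that, for all large $l$ and all
$t\ge t_1$, the coefficient $a_l$ has sign $(-1)^l$ and
\[
|a_l(t)|^{1/l}\asymp\min\{l,t^2\}~.
\]

\subsection*{Results at fixed time}

At fixed $t>t_{1/2}$ we have $\kappa\to1$ and $H(r_*)\to1$. From
(\ref{expl}),
\[
2l\varphi=\frac t2\sqrt{\frac l{1-\xi}}+o(1)~,\qquad
\frac{tr_*}2=\frac t2\sqrt{\frac l{1-\xi}}
-\frac{(1-2\xi)t^2}{8(1-\xi)}+o(1)~.
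\]
Inserting this into (\ref{main}) gives Eq.~(\ref{fixed}), in which the
inelasticity and the dimension appear only through $\xi(t)$. In particular
\[
\lim_{l\to\infty}\frac{a_{l+1}(t)}{a_l(t)}=1-\frac{T(0)}{T(t)}<-1~.
\]
The generating function in (\ref{lag}) is singular at $z=1$, so
$\limsup_l|L_l^\alpha(x)|^{1/l}=1$ for every $x\ge0$. Hence {\em for
$t>t_{1/2}$ the terms of the Sonine series are unbounded at every velocity.}

\subsection*{Results at late times}

Now let $t\ge\epsilon l$ with fixed $\epsilon>0$. Put $r_l=2l/t$ and
$A=t\sqrt\xi\asymp1$. Eq.~(\ref{saddle}) gives $r_*\sim r_l$,
$\kappa\sim l/r_l^2$ and $\zeta\to0$. To the accuracy needed,
\[
\frac{tr_*}2=l-r_l^2+\frac{A^2}4+o(1)~,\qquad
\Big(\frac1\zeta-1\Big)^l\sim\Big(\frac{4l}{A^2}\Big)^le^{-2r_l^2}~.
\]
Eq.~(\ref{main}) becomes, uniformly in $t\ge\epsilon l$,
\begin{equation}\label{late}
a_l(t)\sim\sqrt2\;l^{\theta-d/2}\Big(-\frac{4l}{eA^2}\Big)^le^{-A^2/4}\;
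\Pi\Big(\frac{2l}t\Big)~,
\end{equation}
where
\[
\Pi(r)=r^{d-2\theta}H(r)e^{-r^2}\asymp(1+r)^{d-2\theta}e^{-r^2}~.
\]

{\it(i) Factorial growth--} For $t\ge l$ the factor $\Pi$ is of order one, and
\[
|a_l|\asymp l^{\theta-(d+1)/2}\;l!\;(4/A^2)^l~.
\]
The factor $l!\,(4/A^2)^l$ is the one found for a model tail in \cite{nbsg}.
Their power of $l$ is recovered for $d=3$ if $\theta$ is replaced by $d$,
which corresponds to a purely exponential tail.

{\it(ii) Relaxation--} The factor $\Pi$ contains the memory of the initial
state. To separate it from the variation of $A(t)$, we form a combination in
which the power $A^{-2l}$ cancels. By (\ref{late}),
\[
\frac{l^{\theta-d/2}}{4^l}\,\frac{a_{2l}(t)}{a_l(t)^2}
\asymp\frac{\Pi(2r_l)}{\Pi(r_l)^2}
\asymp(1+r_l)^{2\theta-d}\,e^{-2r_l^2}~.
\]
This holds for $l\ge l_0(\epsilon)$, with constants independent of $\epsilon$.
The right side is of order one at $t=l$. At $t=\epsilon l$ it is arbitrarily
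small if $\epsilon$ is small. Consequently, {\em for every $\Gamma>1$ there is
$\epsilon>0$ such that, for all large $l$, at least one of $a_l$ and $a_{2l}$
changes by more than a factor $\Gamma$ between $t=\epsilon l$ and $t=l$.}

By (\ref{nu}) and (\ref{bulk}), the number of collisions per particle is
$\tau=\int_0^tdt'\int d\vec v\,\nu f\asymp\ln(1+t)$. This change therefore
takes place at $\tau\asymp\ln l$. No fixed number of collisions relaxes all
the coefficients.

\subsection*{Comparison with low-order calculations}

The numbers in this subsection are estimates and are not part of the proofs.
They use the Gaussian cooling rate $\gamma_0=(1-e_n^2)/2d$, and they
extrapolate (\ref{late}) to moderate $l$.

The temperature halves at $\tau\approx\ln2/2\gamma_0$. For $d=2$ this is about
$7$ collisions per particle at $e_n=0.9$ and about $4$ at $e_n=0.8$. The
series thus diverges in most of the late-time regime studied in \cite{hob}.

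This does not conflict with the decreasing coefficients found there. For
$t\gg l$, Eq.~(\ref{late}) gives $|a_{l+1}/a_l|\approx4l/A^2$, so growth is
expected only beyond $l\approx A^2/4$. In two dimensions
$A\approx\sqrt{2/\pi}/\gamma_0$, and this order is $8/[\pi(1-e_n^2)^2]$. It is
about $70$ at $e_n=0.9$, about $20$ at $e_n=0.8$, and about $6$ at $e_n=0.6$.
This suggests that $e_n\approx0.6$ is simply the point at which the divergence
reaches the sixth order, the highest one retained in \cite{hob}.

\section{Conclusion}

We have determined the high-order Sonine coefficients of a granular gas that
cools from a Maxwellian, directly from the nonlinear Boltzmann equation. Three
results hold for all $d\ge2$ and $e_n<1$.
\begin{enumerate}
\item The expansion converges in mean square until the temperature has halved,
and it diverges at every velocity from then on. There is no critical
coefficient of restitution, which settles the question left open in
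\cite{hob}.
\item Eq.~(\ref{main}) gives the coefficients uniformly in time. It joins the
explicit geometric law (\ref{fixed}) to the factorial law (\ref{late}).
\item The tail is the initial distribution multiplied by a frozen amplitude, a
power law and the survival factor $e^{-tr}$. Because of this memory,
coefficients of order $l$ need at least of the order of $\ln l$ collisions per
particle to settle.
\end{enumerate}

The amplitude $H$ is known here only through its bounds and its limit at large
speed. Our constants are not uniform as $e_n\to1$, and we have not studied the
limit $t\to\infty$ at fixed $l$. It would be natural to extend the analysis to
anisotropic initial states and to rough spheres, where the partner can no
longer be described by a single one-dimensional density.

\end{document}
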